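\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}\ell}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sr}{\mathcal{S}^{\#}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\lm}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the wellposedness of the mKdV equation below $L^2$:\\
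a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kappeler and Molnar showed that the renormalized defocusing mKdV equation on
the circle is wellposed in the Fourier Lebesgue spaces $\FL^p$, $2<p<\infty$,
locally in time for all data and globally for small data, and that the
unrenormalized equation is illposed there. We give a short, self-contained proof,
which yields global wellposedness for all data and for both signs of the
nonlinearity. It uses neither Birkhoff coordinates nor frequencies nor
dispersive estimates. The maximum principle bounds the transfer matrix of the
Lax pair in the time direction, and Liouville's theorem then shows that
smooth solutions with convergent data have only one limit.
\end{abstract}

\section{Introduction}

This paper concerns real valued solutions on $\T=\R/\Z$ of the modified
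Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
  \partial_t u=-\partial_x^3u+6\sigma u^2\partial_xu
\end{equation}
and of the renormalized equation
\begin{equation}\label{rmkdv}
  \partial_t u=-\partial_x^3u+6\sigma\bigl(u^2-\mu(u)\bigr)\partial_xu,
  \qquad \mu(u)=\int_\T u^2\dd x .
\end{equation}
The sign $\sigma=1$ is the defocusing one and $\sigma=-1$ the focusing one. We
take a single fact about these equations from the literature: for each real
$v\in C^\infty(\T)$, equation \eqref{mkdv} has a unique solution in
$C^\infty(\R\times\T)$ with initial value $v$, and $\mu$ is constant along it
\cite{Bou,CKSTT}. We write $\Sc(t)v$ for this solution. The solution $\Sr(t)v$
of \eqref{rmkdv} differs from it by a translation,
\begin{equation}\label{gauge}
  \Sc(t)v=\bigl(\Sr(t)v\bigr)\bigl(\,\cdot+6\sigma\mu(v)t\bigr).
\end{equation}

Let $\FL^p$ be the space of distributions $v$ on $\T$ whose Fourier coefficients
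$\hat v_n$ form a sequence in $\ell^p$, and let $\FL^p_\R$ be the subspace of real
ones. Solutions in $\FL^p_\R$ are understood as in \cite{KM}. A continuous curve
$u(t)$ is a \emph{solution} of \eqref{rmkdv} with initial value $v$ if
$\Sr(t)v_j\to u(t)$ in $\FL^p$ for every $t$, whenever the $v_j$ are smooth and
$v_j\to v$ in $\FL^p_\R$. \emph{Global $C^0$-wellposedness} means that each $v$ has
such a solution on all of $\R$, and that $v\mapsto u$ is continuous into
$C([-t_0,t_0],\FL^p)$ for every $t_0>0$.

\begin{thm}\label{main}
Let $2<p<\infty$ and $\sigma=\pm1$.
\begin{enumerate}
\item The map $(t,v)\mapsto\Sr(t)v$ has a continuous extension
$\R\times\FL^p_\R\to\FL^p_\R$. In particular, \eqref{rmkdv} is globally
$C^0$-wellposed on all of $\FL^p_\R$.
\item If $v\in\FL^p_\R\setminus L^2$ and $t\ne0$, there are smooth $v_j\to v$ in
$\FL^p_\R$ for which $\Sc(t)v_j$ has no limit, even as distributions. So the
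solution map of \eqref{mkdv} has no continuous extension to $v$.
\end{enumerate}
\end{thm}

This contains the theorem of Kappeler and Molnar \cite[Theorem~1.1]{KM}, which
for $\sigma=1$ asserts local wellposedness of \eqref{rmkdv}, global wellposedness
near $0$, and the impossibility of extending $\Sc$. It also contains their
results on small data for $\sigma=-1$.

\paragraph{Related results}
The renormalization \eqref{rmkdv} is due to Bourgain \cite{Bou}. Kappeler and
Topalov \cite{KT} proved that the defocusing equation is globally wellposed in
$L^2(\T)$, and Molinet \cite{Mol} proved that \eqref{mkdv} is illposed in $H^s(\T)$
for $s<0$. Forlano \cite{For} treated both signs in $L^2(\T)$ by the commuting
flows of Killip and Vi\c{s}an \cite{KV}, and asked whether that method can reach
$\FL^p$. Chapouto \cite{Cha} used the Fourier restriction norm method in Fourier
Lebesgue spaces of positive regularity.

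Below $L^2$, the only proof of wellposedness on $\T$ that we know of is the one
in \cite{KM}. It starts from the Birkhoff map of the defocusing NLS equation,
extended to $\FL^p$, and continues the frequencies analytically by means of
fine estimates for the normalized differentials of the spectral curve. These
results on the frequencies have their own interest, and we neither use nor
recover them. Oh and Wang \cite{OW} obtained global $\FL^p$ bounds for smooth
solutions. They point out in their Appendix~A that such bounds do not by
themselves make the solutions of \cite{KM} global, because the existence time there
depends on the range of the Birkhoff map. To our knowledge, global
wellposedness for large data is new for either sign.

\paragraph{Method of proof}
We work with the transfer matrices of the Lax pair, $M(\lm)$ over one period in
space and $T(\lm)$ from time $0$ to time $t$. Both are entire in $\lm$. Outside
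a family of discs centred in $\pi\Z$, a single contraction argument gives the
Floquet solution, its quasimomentum $k(\lm)$, and the factor $\e^{\theta(\lm)}$
by which it grows in time (Section~\ref{s:prelim}). The conservation of $k$
confines the orbits to a compact subset of $\FL^p$ (Section~\ref{s:apriori}).

The main estimate is $\Re(\theta-4\ii tk^3)=o(|\lm|)$ away from $\pi\Z$, uniformly
over all smooth solutions in such a compact set. To prove it we need no spectral
information from inside the discs. Indeed, $|\Re(\theta+\ii mk)|$ agrees up to a
bounded error with $\log\n{TM^m}$, which is subharmonic across them. Near
$n\pi$ we take $m\approx-12\pi^2n^2t$, the distance travelled at the group
velocity. The maximum principle then holds for $|\Re(\theta-4\ii tk^3)|$ across
the $n$th disc with a loss $O(|n|)$, and an explicit harmonic barrier absorbs
these losses (Sections~\ref{s:barrier} and~\ref{s:theta}). If $T$ and $\tilde T$
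are limits of transfer matrices along two approximations of the same datum,
the terms $4\ii tk^3$ cancel in $\tilde TT^{-1}$. The same barrier shows that
this entire function is bounded, and the two limiting solutions then coincide
(Section~\ref{s:proof}).

Several ideas come from earlier work. That the renormalization is encoded by the
cube of the quasimomentum, to be expanded about $n\pi$, underlies the frequency
formula of \cite{KM}, where $F=-\ii k$. The mechanism behind part (ii) is also
from \cite{KM}. Section~\ref{s:apriori} is a variant of the argument of Oh and
Wang \cite{OW}, which builds on \cite{KVZ}. Equicontinuity of orbits was
obtained in this way, on the line, in \cite{HKVZ}. The plan of combining
compactness with the convergence of a smoother auxiliary function follows
\cite{KV}. Evolving Weyl functions with the time part of the Lax pair is
classical, see for instance \cite{Sak,LY}. The last step is modelled on proofs of
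the Borg--Marchenko theorem by Liouville's theorem, such as \cite{Ben}, with
time in place of space. Our contribution is the estimate of
Sections~\ref{s:barrier} and~\ref{s:theta} and its use to identify limits.

\section{Preliminaries}\label{s:prelim}

Fix $2<p<\infty$. Multiplication by $\ii$ turns solutions of the focusing
equations into purely imaginary solutions of the defocusing ones. From now on we
therefore take \eqref{mkdv}--\eqref{gauge} with the defocusing sign, and use
$\sigma$ only to fix the type of the functions: a \emph{potential} is an element
$u\in\FL^p$ with $\bar u=\sigma u$. Thus $\hat u_{-n}=\sigma\overline{\hat u_n}$.

We write $\n{\cdot}_q$ for the norms of $\ell^q$ and $\FL^q$, and $\n{\cdot}$ for the
operator norm of a matrix. Recall that $\n{fg}_q\le\n{f}_q\n{g}_1$ and
$\sup|g|\le\n{g}_1$ for $f\in\FL^q$ and $g\in\FL^1$. Constants implied by $\lesssim$
and $\simeq$ depend only on $p$. With $\jb{n}=1+|n|$ and $h_n=1/\jb{n}$, Young's
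inequality gives
\begin{equation}\label{young}
  \n{h*a}_\infty\le\n{h*a}_{3p/2}\lesssim\n{a}_p .
\end{equation}

For $\lm\in\C$ put $z=2\ii\lm$. The Lax pair \cite{AKNS} of \eqref{rmkdv} is
\[
  X=\begin{pmatrix}z/2&u\\u&-z/2\end{pmatrix},\qquad
  Y=\begin{pmatrix}\alpha&\beta-zu_x\\ \beta+zu_x&-\alpha\end{pmatrix}-6\mu X,
\]
where $\alpha=-z^3/2+zu^2$ and $\beta=-z^2u-u_{xx}+2u^3$. Multiplying out shows that
\eqref{rmkdv} is the compatibility condition $X_t-Y_x+[X,Y]=0$ of the systems
$\psi_x=X\psi$ and $\psi_t=Y\psi$. For a smooth potential $u$, let $M(\lm,u)$ be the
transfer matrix of the first system from $x=0$ to $x=1$. For a smooth solution
$u(t)$ of \eqref{rmkdv}, let $T(\lm,t)$ be the transfer matrix of the second, at
$x=0$, from time $0$ to time $t$. Compatibility and periodicity give
\begin{equation}\label{TM}
  T(\lm,t)\,M(\lm,u(0))=M(\lm,u(t))\,T(\lm,t).
\end{equation}

Let $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
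$J=\diag(1,-\sigma)$. Both $Z=X$ and $Z=Y$ are traceless and satisfy
$PZ(\lm)P=Z(-\lm)$ and $Z(\bar\lm)^*J+JZ(\lm)=0$. Hence $M$ and $T$ belong to the
group $\Gc$ of entire functions $G\colon\C\to SL_2(\C)$ with
\begin{equation}\label{sym}
  PG(\lm)P=G(-\lm),\qquad G(\bar\lm)^*JG(\lm)=J .
\end{equation}
This group is closed under locally uniform limits. For $G\in\Gc$ the function
$\log\n{G}$ is continuous and subharmonic, and
$\n{G(\bar\lm)}=\n{G(\lm)^{-1}}=\n{G(\lm)}$. Therefore
\begin{equation}\label{max}
  \max_{|\lm-\xi|\le r}\n{G(\lm)}=\max_{|\lm-\xi|=r,\ \Im\lm\ge0}\n{G(\lm)},
  \qquad \xi\in\R,\quad r>0 .
\end{equation}

We next construct the Floquet solutions. Suppose that
$d(\lm)=\operatorname{dist}(\lm,\pi\Z)$ is positive, and let $R=(\partial_x+z)^{-1}$,
the Fourier multiplier with symbol $1/(2\ii(\lm+n\pi))$. By H\"older's inequality it
is bounded from $\FL^p$ to $\FL^1$, and it depends analytically on $\lm$. Set
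\[
  \delta(\lm,u)=\n{Ru}_1=\sum_{n\in\Z}\frac{|\hat u_n|}{2|\lm+n\pi|},\qquad
  \rho(\lm,u)=\sup_{m\in\Z}\delta(\lm+m\pi,u).
\]
Both are even in $\lm$. Directly from the definitions,
\begin{equation}\label{rho}
  \delta\le\rho,\qquad \n{R(uf)}_1\le\rho\n{f}_1,\qquad \sup_n|\hat u_n|\le2d\rho .
\end{equation}
We call the pair $(\lm,u)$ \emph{admissible} if $d(\lm)>0$ and $\rho\delta\le1/16$.

\begin{lem}\label{riccati}
For admissible $(\lm,u)$, the Riccati equation
\begin{equation}\label{ric}
  s_x+zs=u(1-s^2)
\end{equation}
has a unique solution $s=s(x,\lm,u)$ in $\FL^1$ with $\n{s}_1\le2\delta\le1/2$.
The quasimomentum $k(\lm,u)=\lm-\ii\int_\T us\dd x$ satisfies
$|k-\lm|\le d(\lm)/4$. Both $s$ and $k$ are continuous on the set of admissible
pairs in $\C\times\FL^p$, and for fixed $u$ they are analytic on any open set of
admissible $\lm$.
\end{lem}

\begin{proof}
By \eqref{rho} we have $\delta\le1/4$, and the map $s\mapsto Ru-R(us^2)$ sends the
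ball $\n{s}_1\le2\delta$ to itself with Lipschitz constant $4\rho\delta\le1/4$. Its
iterates starting from $0$ are continuous in $(\lm,u)$ and analytic in $\lm$, and
they converge uniformly on the set of admissible pairs. Finally,
$|k-\lm|\le\sup_n|\hat u_n|\,\n{s}_1\le4d\rho\delta\le d/4$.
\end{proof}

For admissible $(\lm,u)$ define
\[
  \Psi(\lm,u)=\begin{pmatrix}1&s(0,-\lm,u)\\ s(0,\lm,u)&1\end{pmatrix}.
\]
Then $\n{\Psi}\le3/2$, $\n{\Psi^{-1}}\le2$ and $3/4\le|\det\Psi|\le5/4$. Suppose that
$G=\Psi_1D\Psi_2^{-1}$, where $\Psi_1,\Psi_2$ are two such matrices, $D$ is diagonal
and $\det G=1$. Then $1/3\le\n{G}/\n{D}\le3$ and $3/5\le|D_{11}D_{22}|\le5/3$, so
\begin{equation}\label{norm}
  \Bigl|\,\log\n{G}-\bigl|\log|D_{11}|\bigr|\,\Bigr|\le\log5<2 .
\end{equation}

\begin{lem}\label{floquet}
Let $u(t)$ be a smooth solution of \eqref{rmkdv}, and suppose that $(\lm,u(t))$ is
admissible for all $t$ in an interval containing $0$. On this interval:
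\begin{enumerate}
\item $M=\Psi\diag(\e^{\ii k},\e^{-\ii k})\Psi^{-1}$, and $k(\lm,u(t))$ does not
depend on $t$;
\item $D=\Psi(\lm,u(t))^{-1}\,T(\lm,t)\,\Psi(\lm,u(0))$ is diagonal, and
\[
  D_{11}=\e^{\theta},\qquad
  \theta(\lm,t)=\int_0^t(Y_{11}+Y_{12}s)\big|_{x=0}\dd t' ;
\]
\item if $\lm$ is real, then $k$ is real and $|\Re\theta|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{ric}, the vector $\exp\bigl(\int_0^x(\ii\lm+us)\bigr)(1,s)^\top$ solves
$\psi_x=X\psi$. So the first column of $\Psi$ is an eigenvector of $M$ with
eigenvalue $\e^{\ii k}$. By the first identity in \eqref{sym}, the second column is
an eigenvector too, and its eigenvalue is $\e^{-\ii k}$ because $\det M=1$. By
\eqref{TM}, the trace $2\cos k$ is constant in $t$. Since $k$ is continuous in $t$, it
is constant as well.

(ii) The bound $|k-\lm|\le d/4$ gives $k\notin\pi\Z$, so $\e^{\ii k}\ne\e^{-\ii k}$. By
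\eqref{TM}, $D$ commutes with $\diag(\e^{\ii k},\e^{-\ii k})$ and is therefore
diagonal. Thus $D_{11}(1,s)^\top$ solves $\psi_t=Y\psi$ at $x=0$. The first component
of this equation is $\partial_tD_{11}=(Y_{11}+Y_{12}s)D_{11}$.

(iii) For real $\lm$, the matrices $M$ and $T$ preserve the form
$|\psi_1|^2-\sigma|\psi_2|^2$ by \eqref{sym}. Its value on $(1,s)^\top$ lies in
$[3/4,5/4]$. Hence $|\e^{\ii k}|=1$ and $3/5\le|\e^\theta|^2\le5/3$.
\end{proof}

\section{Estimate of the Fourier coefficients}\label{s:apriori}

For a nonnegative sequence $c\in\ell^p$, let $K_c$ be the set of potentials with
$|\hat u_n|\le c_n$ for all $n$. It is compact in $\FL^p$ and invariant under
translations.

\begin{prop}\label{majorant}
For every nonnegative $b\in\ell^p$ there is a nonnegative $c\in\ell^p$ such that
$\Sr(t)v\in K_c$ for all smooth $v\in K_b$ and all $t\in\R$.
\end{prop}

\begin{proof}
Let $L\ge1$ be an integer, to be chosen later. For $l\in\Z$ put $\lm_l=\pi L(\ii-l)$,
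$I_l=\Z\cap[lL,(l+1)L)$, and
\[
  a_l=a_l(u)=\Bigl(\frac{\pi L}{2}\sum_{n\in\Z}
      \frac{|\hat u_n|^2}{|\lm_l+n\pi|^2}\Bigr)^{1/2}.
\]
For $n\in I_j$ we have $|\lm_l+n\pi|\simeq L\jb{l-j}$. In particular
$\sum_{n\in I_j}|\hat u_n|^2\lesssim La_j^2$. The Cauchy--Schwarz inequality on each
$I_j$ gives
\begin{equation}\label{blocks}
  \delta(\lm_l,u)\lesssim(h*a)_l,\qquad
  \sup_{m\in\Z}\sum_{n\in\Z}\frac{|\hat u_n||\hat u_{n-m}|}{|\lm_l+n\pi|}
  \lesssim\n{a}_\infty(h*a)_l .
\end{equation}
Every point $\lm_l+m\pi$ lies within $\pi L$ of some $\lm_j$, so
$\rho(\lm_l,u)\lesssim\sup_j\delta(\lm_j,u)\lesssim\n{a}_p$. Hence there is
$\eta=\eta(p)>0$ such that all pairs $(\lm_l,u)$ are admissible when
$\n{a}_p\le2\eta$. In that case we insert $s=Ru-R(us^2)$ in
$\Im(k-\lm_l)=-\Re\int us$. The term $Ru$ contributes exactly $\sigma a_l^2$. The other
term is at most $\n{s}_1^2\le4\delta^2$ times the supremum in \eqref{blocks}. Thus
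\begin{equation}\label{almost}
  \bigl|\Im(k(\lm_l,u)-\lm_l)-\sigma a_l^2\bigr|\lesssim\n{a}_p\,(h*a)_l^3 .
\end{equation}

Take a finite set $V$ of smooth potentials in $K_b$, and let
\[
  A_l(\tau)=\max\{a_l(\Sr(t)v):v\in V,\ |t|\le\tau\}.
\]
Since $a_l(u)\le C_L\n{u}_{H^1}/\jb{l}$, the norm $\n{A(\tau)}_p$ is finite and
continuous in $\tau$, by dominated convergence. By H\"older's inequality on each $I_j$,
\[
  A_l(0)^2\lesssim\sum_{j\in\Z}\jb{l-j}^{-2}
     \Bigl(\frac1L\sum_{n\in I_j}b_n^p\Bigr)^{2/p},
\]
so $\n{A(0)}_p\lesssim L^{-1/p}\n{b}_p$. As long as $\n{A(\tau)}_p\le2\eta$, the
conservation of $k$ and \eqref{almost} give
\[
  A_l(\tau)^2-A_l(0)^2\lesssim\n{A(\tau)}_p\,(h*A(\tau))_l^3 .
\]
Taking $\ell^{p/2}$ norms and using \eqref{young}, we find
$\n{A(\tau)}_p^2\le\n{A(0)}_p^2+C\n{A(\tau)}_p^4$ with $C=C(p)$.

Decrease $\eta$ so that $16C\eta^2\le1$. Then choose $L$, depending only on $p$ and $b$,
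so that $\n{A(0)}_p\le\eta$. Now $\n{A(\tau)}_p\le2\eta$ implies
$\n{A(\tau)}_p\le\sqrt2\,\eta$, and by continuity this bound holds for all $\tau$. As
$A_l(\tau)$ increases with $\tau$ and $V$, its supremum $A_l^*$ over both satisfies
$\n{A^*}_p\le2\eta$. For $n\in I_l$ we take $c_n$ to be a fixed multiple of $\sqrt L\,A_l^*$.
\end{proof}

\section{The barrier $W$}\label{s:barrier}

In this section and the next we fix a positive even sequence $c\in\ell^p$. Let
$u\in K_c$, and let $n\pi$ be a point of $\pi\Z$ nearest to $\lm$. Then
$|\lm+m\pi|\gtrsim\min(1,d)\jb{n+m}$ for all $m$. With \eqref{young} this gives
\[
  \rho\delta\le\frac{C_1(h*c)_n}{\min(1,d)^2},\qquad C_1=C_1(p,c).
\]
For $n\ne0$ put $r_n=4\sqrt{C_1(h*c)_n}$. Then $(r_n)\in\ell^{3p}$, and $(\lm,u)$ is
admissible if $\min(1,d)\ge r_n$. It is also admissible if $|\Im\lm|$ is large,
since H\"older's inequality gives
\begin{equation}\label{high}
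  \delta\le\rho\lesssim\n{c}_p\,|\Im\lm|^{-1/p},\qquad|\Im\lm|\ge1 .
\end{equation}
So admissibility can fail only in the discs $|\lm-n\pi|<r_n$ and in a bounded set that
does not depend on $u\in K_c$.

Let $N\ge1$ be so large that $r_n\le\pi/8$ for $|n|>N$. We replace the discs with
$|n|\le N$ by a single one of radius $r_0=(N+\frac12)\pi$, and set
\[
  \Nc=\{0\}\cup\{n\in\Z:|n|>N\},\qquad
  \Omega=\{\lm:\Im\lm\ge0,\ |\lm-n\pi|\ge r_n\text{ for all }n\in\Nc\}.
\]
For $n\in\Nc$, let $\gamma_n$ be the closed upper half circle with centre $n\pi$ and
radius $r_n$. Let $\Gamma_n$ be the concentric one of radius $\pi/4$ if $n\neq0$, and of
radius $5r_0$ if $n=0$. All of these lie in $\Omega$, as do the upper half circles
$|\lm|=(j+\frac12)\pi$ with $j>N$. On $\Gamma_n$ we have $d\ge\pi/4$ and
$|\lm|\lesssim\nu_n$, where $\nu_n=\max(N,|n|)$.

For an interval $I\subset\R$ and $\Im\lm>0$ let
\[
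  \omega(\lm,I)=\frac2\pi\int_I\frac{\Im\lm}{|\lm-\xi|^2}\dd\xi .
\]
This is $2/\pi$ times the angle under which $I$ is seen from $\lm$. It is harmonic,
takes values in $(0,2)$, and equals $1$ on the half circle with diameter $I$. Define
\[
  W(\lm)=\sum_{n\in\Nc}\nu_n\,\omega_n(\lm),\qquad
  \omega_n(\lm)=\omega(\lm,[n\pi-r_n,n\pi+r_n]),
\]
for $\Im\lm>0$, and put $W=0$ on $\R$.

\begin{lem}\label{barrier}
If $N$ is large enough, depending on $p$ and $c$, then:
\begin{enumerate}
\item every pair in $\Omega\times K_c$ is admissible;
\item $W$ is harmonic for $\Im\lm>0$, and on the set $d(\lm)\ge\pi/4$ it is locally
bounded and is $o(|\lm|)$ as $\lm\to\infty$;
\item $W\le\nu_n/2$ on $\Gamma_n$ for every $n\in\Nc$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For large $N$, the disc $|\lm|<r_0$ contains the bounded set above and all the
discs $|\lm-n\pi|<r_n$ with $0<|n|\le N$.

(ii) Let $d(\lm)\ge\pi/4$ and $|n|>N$. Then $r_n\le|\lm-n\pi|/2$, so
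$\omega_n\lesssim r_n\Im\lm/|\lm-n\pi|^2$. Moreover,
\[
  \pi|n|\Im\lm\le(|\lm|+|\lm-n\pi|)\Im\lm\le2|\lm||\lm-n\pi| .
\]
For every $N'\ge N$, H\"older's inequality now gives
\begin{equation}\label{tail}
  \sum_{|n|>N'}\nu_n\omega_n(\lm)
  \lesssim|\lm|\sum_{|n|>N'}\frac{r_n}{|\lm-n\pi|}
  \lesssim|\lm|\Bigl(\sum_{|n|>N'}r_n^{3p}\Bigr)^{1/(3p)} .
\end{equation}
The last factor tends to $0$ as $N'\to\infty$, and the finitely many other terms of $W$
are bounded. This proves the bounds on $W$. Harmonicity follows from Harnack's theorem.

(iii) For large $N$, \eqref{tail} with $N'=N$ gives $W-N\omega_0\le\nu_n/6$ on every
$\Gamma_n$. From a point of $\Gamma_0$, the interval $[-r_0,r_0]$ is seen under an angle
of at most $2\arcsin\frac15<\pi/6$. For $n\ne0$, the half circle $\Gamma_n$ has radius
$\pi/4$ and its centre is at least $\pi/2$ away from that interval, so the angle is at
most $\arcsin\frac12=\pi/6$. In both cases $N\omega_0\le N/3\le\nu_n/3$.
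\end{proof}

We fix such an $N$. The following Phragm\'en--Lindel\"of principle will be used twice,
the second time with $B=0$.

\begin{lem}\label{PL}
Let $g\colon\Omega\to\R$ be continuous, and subharmonic in the interior. Let $B\ge0$,
and write $g_+=\max(g,0)$. Suppose that
\begin{itemize}
\item[\textup{(a)}] $g\le0$ on $\Omega\cap\R$;
\item[\textup{(b)}] $g_+(\lm)=o(|\lm|)$ as $\lm\to\infty$ with $d(\lm)\ge\pi/4$;
\item[\textup{(c)}] $\max_{\gamma_n}g\le\max_{\Gamma_n}g+B\nu_n$ for every $n\in\Nc$.
\end{itemize}
Then $g\le2BW$ on $\Omega$.
\end{lem}

\begin{proof}
By (b) and (c), the number $\Lambda=\sup_{n\in\Nc}\nu_n^{-1}\max_{\gamma_n}g_+$ is finite.
Let $r=(j+\frac12)\pi$ with $j>N$, and let $m_r$ be the maximum of $g_+$ on
$\Omega\cap\{|\lm|=r\}$. The function
\[
  g-\Lambda W-m_r\bigl(2-\omega(\,\cdot\,,[-r,r])\bigr)
\]
is subharmonic in the interior of $\Omega\cap\{|\lm|\le r\}$. Its upper limit at each
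boundary point is at most $0$. This holds at real points by (a), at the other points of
$\gamma_n$ because $W\ge\nu_n$ there, and on $|\lm|=r$ by the choice of $m_r$. So the
function is nonpositive. For fixed $\lm$ we have $2-\omega(\lm,[-r,r])=O(1/r)$, while
$m_r=o(r)$. Letting $r\to\infty$ gives $g\le\Lambda W$ on $\Omega$.

By Lemma~\ref{barrier}(iii), it follows that $g\le\Lambda\nu_n/2$ on $\Gamma_n$. Then (c)
gives $\Lambda\le\Lambda/2+B$, that is, $\Lambda\le2B$.
\end{proof}

\section{Estimate of $\theta-4\ii tk^3$}\label{s:theta}

The conclusion of Lemma~\ref{PL} does not depend on the rate in (b). We may therefore
use the smoothness of a solution to check (b), and still obtain a bound that depends
only on $c$.

\begin{prop}\label{key}
For every $t_0>0$ there is $C=C(p,c,t_0)$ such that every smooth solution of
\eqref{rmkdv} which stays in $K_c$ satisfies
\[
  \bigl|\Re\bigl(\theta(\lm,t)-4\ii t\,k(\lm,u(0))^3\bigr)\bigr|\le1+CW(\lm),
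  \qquad\lm\in\Omega,\quad|t|\le t_0 .
\]
\end{prop}

\begin{proof}
Fix $t$ and let $\phi=\Re(\theta-4\ii tk^3)$. By Lemma~\ref{riccati}, $\phi$ is continuous
on $\Omega$ and harmonic in the interior. We check the hypotheses of Lemma~\ref{PL} for
$g=|\phi|-1$. Hypothesis (a) is Lemma~\ref{floquet}(iii).

(b) In this step only, the constants may depend on the solution. They are uniform for
times in $[-t_0,t_0]$. Let $\lm\to\infty$ in $\Omega$ with $d(\lm)\ge\pi/4$. Then $R$ is
uniformly bounded on $\FL^1$. Using the identity $Rf=(f-Rf_x)/z$ twice, we get
$Ru=u/z+O(z^{-2})$ in $\FL^1$. Hence $\n{s}_1\le2\n{Ru}_1=O(z^{-1})$, and
\[
  s=Ru-R(us^2)=u/z+O(z^{-2}),\qquad \ii k=z/2+\mu/z+O(z^{-2}).
\]
It follows that
\begin{align*}
  Y_{11}+Y_{12}s&=-z^3/2+zu^2-3\mu z+\bigl(-z^2u+O(z)\bigr)s=-z^3/2-3\mu z+O(1),\\
  4\ii k^3&=-4(\ii k)^3=-z^3/2-3\mu z+O(1).
\end{align*}
The term $-3\mu z$ in the first line comes from the renormalization. Integrating in
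time gives $\phi=O(1)$, which proves (b).

(c) Let $n\in\Nc$, and let $m$ be an integer nearest to $-12\pi^2n^2t$. We claim that
\begin{equation}\label{group}
  |\Im(4tk^3+mk)|\le C_2\nu_n\quad\text{on }\gamma_n\cup\Gamma_n,
  \qquad C_2=C_2(N,t_0).
\end{equation}
For $n=0$ this holds because $m=0$ and $|k|\le\frac54|\lm|\le7r_0$. For $n\ne0$, write
$k=n\pi+\zeta$. By Lemma~\ref{riccati}, $|\zeta|\le\frac54\cdot\frac\pi4<1$, and the claim
follows from
\[
  \Im(4tk^3+mk)=\Im\bigl((m+12\pi^2n^2t)\zeta+12\pi nt\zeta^2+4t\zeta^3\bigr).
\]

Now consider $G=T(\cdot,t)M(\cdot,u(0))^m\in\Gc$. By Lemma~\ref{floquet}, the matrix
$\Psi(\lm,u(t))^{-1}G(\lm)\Psi(\lm,u(0))$ is diagonal for $\lm\in\Omega$, with first entry
$\e^{\theta+\ii mk}$. Since $\Re(\theta+\ii mk)=\phi-\Im(4tk^3+mk)$, the estimates
\eqref{norm} and \eqref{group} give
\[
  \bigl|\log\n{G}-|\phi|\bigr|\le(C_2+2)\nu_n\quad\text{on }\gamma_n\cup\Gamma_n .
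\]
By \eqref{max}, $\max_{\gamma_n}\n{G}\le\max_{\Gamma_n}\n{G}$. So (c) holds with
$B=2(C_2+2)$, and Lemma~\ref{PL} gives the assertion with $C=2B$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\begin{prop}\label{converge}
If $v_j$ are smooth potentials with $v_j\to v$ in $\FL^p$, and $t_j\to t$ in $\R$, then
$u_j=\Sr(t_j)v_j$ converges in $\FL^p$.
\end{prop}

\begin{proof}
If $(u_j)$ were not a Cauchy sequence, we could select pairs of ever larger indices to
get a subsequence that is still not Cauchy and has $\sum_j\n{v_j-v}_p<\infty$. So we may
assume that this sum is finite. Then all $v_j$ lie in $K_b$, where
$b=|\hat v|+\sum_j|\hat v_j-\hat v|\in\ell^p$. By Proposition~\ref{majorant}, their orbits
lie in one set $K_c$, and by enlarging $c$ we make it positive and even. Since $K_c$ is
compact, it suffices to show that any two limit points $w,\tilde w$ of $(u_j)$ are equal.

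Let $T_j\in\Gc$ be the transfer matrix from time $0$ to time $t_j$ for the solution with
initial value $v_j$. Proposition~\ref{key}, the estimate \eqref{norm} and
$|k|\le\frac54|\lm|$ show that the $T_j$ are bounded, uniformly in $j$, on each upper half
circle $|\lm|=(l+\frac12)\pi$ with $l>N$. By \eqref{max} they are locally uniformly bounded
on $\C$. By Montel's theorem there is a subsequence along which $u_j\to w$ and
$T_j\to T\in\Gc$ locally uniformly. As $\Psi$ and $k$ are continuous in the potential, we
can pass to the limit in Lemma~\ref{floquet}(ii) and Proposition~\ref{key}. For
$\lm\in\Omega$ we obtain $T(\lm)=\Psi(\lm,w)D(\lm)\Psi(\lm,v)^{-1}$, where $D$ is diagonal and
\[
  \bigl|\log|D_{11}|-\Re\bigl(4\ii t\,k(\lm,v)^3\bigr)\bigr|\le1+CW .
\]
In the same way $\tilde w$ gives rise to $\tilde T$ and $\tilde D$, with the same $v$ and
$t$. The quotient $G=\tilde TT^{-1}\in\Gc$ therefore satisfies
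\begin{equation}\label{quot}
  \Psi(\lm,\tilde w)^{-1}G(\lm)\Psi(\lm,w)=\tilde D(\lm)D(\lm)^{-1},\qquad\lm\in\Omega,
\end{equation}
and \eqref{norm} gives $\log\n{G}\le4+2CW$ on $\Omega$.

We apply Lemma~\ref{PL} to $g=\log\n{G}-4$. Hypothesis (a) holds because $W=0$ on $\R$,
(b) holds by Lemma~\ref{barrier}(ii), and (c) holds with $B=0$ by \eqref{max}. Hence
$\n{G}\le\e^4$ on $\Omega$, and by \eqref{max} on all of $\C$. By Liouville's theorem,
$G$ is constant.

As $\lm\to\ii\infty$, both matrices $\Psi$ in \eqref{quot} tend to the identity, by
\eqref{high}. So $G$ is diagonal. By \eqref{sym} it also commutes with $P$, so it is a
scalar. Now \eqref{quot} says that $\Psi(\lm,w)$ is $\Psi(\lm,\tilde w)$ times a diagonal
matrix. Both have ones on the diagonal, so they are equal. Thus
$s(0,\lm,w)=s(0,\lm,\tilde w)$ for $\lm\in\Omega$.

The flow and the map $u\mapsto s$ commute with translations, and $K_c$ is invariant under
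them. The same argument, applied to $v_j(\cdot+x)$, therefore gives
$s(x,\lm,w)=s(x,\lm,\tilde w)$ for every $x$. Since $\n{s}_1\le1/2$, the function $1-s^2$
is invertible in $\FL^1$, and \eqref{ric} yields $w=(1-s^2)^{-1}(s_x+zs)=\tilde w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Smooth potentials are dense, and interlacing two sequences shows that the limit in
Proposition~\ref{converge} depends only on $(t,v)$. We call it $\Sr(t)v$. This extends
the smooth flow. Let $(t_j,v_j)\to(t,v)$ with arbitrary potentials $v_j$. Choose smooth
$v_j'$ such that
\[
  \n{v_j'-v_j}_p+\n{\Sr(t_j)v_j'-\Sr(t_j)v_j}_p\le1/j .
\]
Proposition~\ref{converge}, applied to $v_j'$, shows that $\Sr(t_j)v_j\to\Sr(t)v$. So the
extension is jointly continuous. Since $[-t_0,t_0]$ is compact, the map
$v\mapsto\Sr(\cdot)v$ is then continuous into $C([-t_0,t_0],\FL^p)$.

(ii) Let $v\notin L^2$ and $t\ne0$, and put $w=\Sr(t)v$. The identity $\Sr(-t)w=v$ extends
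from smooth data by continuity. Constants are stationary solutions, so $w$ is not
constant. Hence $w(\cdot+y)\ne w$ for some $y\in\R$.

The smooth potentials $v_\varepsilon=\e^{\varepsilon\partial_x^2}v$ tend to $v$ in $\FL^p$ as
$\varepsilon\downarrow0$. The real number $\mu(v_\varepsilon)$ depends continuously on
$\varepsilon>0$, and $|\mu(v_\varepsilon)|\to\infty$. By the intermediate value theorem there
are $\varepsilon_j\to0$ such that, modulo $1$, the number $6\mu(v_{\varepsilon_j})t$ equals
$0$ for even $j$ and $y$ for odd $j$. By \eqref{gauge} and (i), $\Sc(t)v_{\varepsilon_j}$
tends to $w$ along even $j$ and to $w(\cdot+y)$ along odd $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS} M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell, H. Segur,
\emph{The inverse scattering transform -- Fourier analysis for nonlinear problems},
Stud. Appl. Math. 53 (1974), 249--315.

\bibitem{Ben} C. Bennewitz,
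\emph{A proof of the local Borg--Marchenko theorem},
Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Bou} J. Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. II. The KdV-equation},
Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{Cha} A. Chapouto,
\emph{A remark on the well-posedness of the modified KdV equation in the
Fourier-Lebesgue spaces}, arXiv:1911.00551.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{For} J. Forlano,
\emph{A remark on the well-posedness of the modified KdV equation in $L^2$},
arXiv:2205.13110.

\bibitem{HKVZ} S. Haque, R. Killip, M. Vi\c{s}an, Y. Zhang,
\emph{Global well-posedness and equicontinuity for mKdV in modulation spaces},
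arXiv:2411.05300.

\bibitem{KM} T. Kappeler, J.-C. Molnar,
\emph{On the wellposedness of the defocusing mKdV equation below $L^2$},
SIAM J. Math. Anal. 49 (2017); arXiv:1606.07052.

\bibitem{KT} T. Kappeler, P. Topalov,
\emph{Global well-posedness of mKdV in $L^2(\T,\R)$},
Comm. Partial Differential Equations 30 (2005), 435--449.

\bibitem{KV} R. Killip, M. Vi\c{s}an,
\emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an, X. Zhang,
\emph{Low regularity conservation laws for integrable PDE},
Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{LY} M. Luki\'c, G. Young,
\emph{Uniqueness of solutions of the KdV-hierarchy via Dubrovin-type flows},
arXiv:1910.10237.

\bibitem{Mol} L. Molinet,
\emph{Sharp ill-posedness results for the KdV and mKdV equations on the torus},
Adv. Math. 230 (2012), 1895--1930.

\bibitem{OW} T. Oh, Y. Wang,
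\emph{Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger
equation in almost critical spaces},
J. Differential Equations 269 (2020); arXiv:1806.08761.

\bibitem{Sak} A. Sakhnovich,
\emph{Evolution of Weyl functions and initial-boundary value problems},
arXiv:1507.08796.

\end{thebibliography}

\end{document}
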